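# Universality of approachability in Big-Match games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackwell's theorem reduces the approachability of a convex set to a condition on the one-shot game. Big-Match games raise four approachability problems, according to which player can quit and whether the horizon is known. Flesch, Laraki and Perchet found one-shot conditions for two of them. We prove that no such condition exists for the other two, even when the target is a single point.

This follows from a classification of the sections of the set of approachable points. In Blackwell's model and in the two solved cases, these sections are exactly the compact convex semi-algebraic sets. In the two remaining cases, every compact convex set is a section. Those arising from rational payoffs are exactly the ones defined by a recursively enumerable family of rational linear inequalities. In particular, approachability is undecidable in one fixed Big-Match game.

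Finally, we turn to Big-Match games with lack of information on one side. Their limit value need not be definable in any o-minimal structure. No algorithm can tell whether it is zero, or whether the uniform value exists.

## 1 Introduction

We ask which sets of payoff vectors can be approached in the simplest stochastic games with irreversible moves.

**A Big-Match game** is a repeated game in which one player has quitting actions. Once such an action is used, the current payoff is frozen for the rest of the play. The scalar theory, which began with Blackwell and Ferguson [5], is well understood. In particular, Laraki [14] expresses the limit value by a formula involving only the one-shot game.

**Blackwell's condition** [4] plays the same role for repeated games with vector payoffs. Player 1 can bring the average payoff close to a closed convex set if and only if he can answer every mixed action of player 2 with an expected payoff in that set. This condition underlies the solution of repeated games with lack of information on one side [2].

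**The search for a common extension:** Flesch, Laraki and Perchet [10] looked for a condition of this kind in games with quitting actions. They call a Big-Match game of type I when the approaching player can quit, and of type II when his opponent can. Approachability is weak when the strategy may depend on the horizon, and uniform otherwise. They characterized weak approachability in type I and uniform approachability in type II, and left the other two cases open. Ragel [17] extended their necessary condition and their sufficient condition for weak approachability to all absorbing games, but the two conditions still differ.

**Main contributions:** We show that this gap cannot be closed. Consider the set of points that player 1 can approach, and cut it with a coordinate subspace. The table describes exactly which compact convex sets are obtained.

| | weak approachability | uniform approachability |
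|---|---|---|
| type I | the semi-algebraic ones | **all** |
| type II | **all** | the semi-algebraic ones |

In the two bold cases we also identify the sets produced by rational payoffs. The only restriction is that their defining inequalities can be listed by an algorithm. Consequently, approachability is not characterized by any first-order condition on the payoffs, even one that uses the exponential function, and it is not decided by any algorithm. The two problems solved in [10] are thus the only ones of the four that have a solution of Blackwell's kind.

The proofs follow the payoff that player 1 still has to deliver. In type II, the threat of quitting forces this vector to follow a linear differential equation whose matrix is chosen by player 2. In type I, player 2 can wait until player 1 has quit with a prescribed probability, and each such wait applies a linear map. In both cases player 2 can search for the solutions of a Diophantine equation.

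**Related literature:** Sorin [20, 21] solved two small Big-Match games with lack of information on one side. He found transcendental formulas and games without a uniform value. Rosenberg [19] proved that the limit value exists in absorbing games with lack of information on one side, and Ziliotto [24] treated both sides. O-minimal structures give a framework for the asymptotic analysis of stochastic games [7]. For turn-based games with many states and vector payoffs, undecidability is known when player 1 is restricted to pure strategies [9]. Our games have one non-absorbing state and unrestricted strategies.

Several of our tools are borrowed. The fixed-point descriptions of Section 3 follow the self-generation method of [1]. The passage to continuous time comes from Vieille [23] and [10, Appendix A]. The strategy of Section 3.2 uses an exponential potential as in [8], in the spirit of [5, 12]. Encoding Diophantine equations by matrices is a standard device [3, 16]. The use of sines is due to Richardson [18], and Laczkovich [13] showed that the constant $\pi$ can be avoided. Finally, convex sets with universal families of sections appear in [11].

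**Applications:** Approachability is dual to the problem of the uninformed player in a game with incomplete information. We use this to show that Sorin's formulas have no general counterpart, and that the existence of the uniform value in his class of games is undecidable.

## 2 Model and Main Results

**Big-Match games.** The action sets are finite, $\mathbf I=\mathcal I\cup\mathcal I^\star$ for player 1 and $\mathbf J=\mathcal J\cup\mathcal J^\star$ for player 2, with $\mathcal I$ and $\mathcal J$ nonempty. Starred actions are quitting. The payoff $g:\mathbf I\times\mathbf J\to\mathbb R^d$ is extended bilinearly to mixed actions. Moves are simultaneous and observed. After the first use of a quitting action, the current pair of actions is repeated forever.

The game is *classical* if $\mathcal I^\star=\mathcal J^\star=\emptyset$. It is of *type I* if only $\mathcal I^\star$ is nonempty, and of *type II* if only $\mathcal J^\star$ is. It is *rational* if $g$ takes values in $\mathbb Q^d$.

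We write $\mathcal G$ for the convex hull of the payoffs and fix an integer $R\ge1$ with $\|g(i,j)\|\le R$ for all $i,j$. Here $\|\cdot\|$ is the Euclidean norm, and $|\cdot|$ will denote the $\ell^1$ norm.

**Objectives.** Let $\gamma_N(\sigma,\tau)$ be the expected average payoff over $N$ stages under behavior strategies $\sigma$ and $\tau$. By Kuhn's theorem, mixtures of strategies may also be used. Put $D_N(\sigma,z)=\sup_\tau\|\gamma_N(\sigma,\tau)-z\|$. As in [10], the sets of *weakly* and *uniformly approachable points* are
$$W=\{z:\lim_N\inf_\sigma D_N(\sigma,z)=0\},\qquad U=\{z:\inf_\sigma\limsup_N D_N(\sigma,z)=0\}.$$
Both sets follow the payoffs under invertible affine maps of $\mathbb R^d$. Approaching $z$ is equivalent to approaching the orthant $(z,-\sum_i z_i)+\mathbb R^{d+1}_+$ with the payoff $(g,-\sum_i g_i)$. Our negative results therefore hold for orthants too.

**Reminder on the solved cases.** In classical games $W=U$ [4]. In classical games and in games of type I [10, Proposition 2],
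$$W=\{z:\forall y\in\Delta(\mathcal J)\ \exists\mathbf x\in\Delta(\mathbf I),\ g(\mathbf x,y)=z\}.\tag{1}$$
In games of type II [10, Proposition 3 and Lemma 6],
$$U=\{z:\forall y\in\Delta(\mathcal J)\ \exists x\in\Delta(\mathcal I),\ g(x,y)=z\text{ and }g(x,j^\star)=z\ \ \forall j^\star\in\mathcal J^\star\}.\tag{2}$$
These are the three *solved cases*. The two *remaining cases* are $W$ in type II and $U$ in type I. In each case we call the relevant set the *approachable set*.

**Sections and effective sets.** A set $K\subset\mathbb R^n$ is a *section* of $S\subset\mathbb R^d$ if $K=\{u:(u,0)\in S\}$. It is *effective* if it is compact and is the intersection of a recursively enumerable family of closed half-spaces with rational coefficients.

An *o-minimal structure* is an expansion of the real field in which every definable subset of $\mathbb R$ has finitely many connected components. The real field is one, with or without the exponential function.

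**Incomplete information.** With a game $\Gamma$ in $\mathbb R^d$ we associate a zero-sum game $\Gamma^\pm$. A type $(i,\pm)$, $1\le i\le d$, is drawn from a prior $\mu$ and told to player 2 only. Then $\Gamma$ is played, and player 1 pays $\pm g_i$ to player 2.

Let $v_N(\mu)$ be the value of the $N$-stage game and let $\bar\mu$ be the uniform prior. The functions $v_N$ converge uniformly to a *limit value* $v$ [19, 24]. The game has a *uniform value* if there is a number that each player can guarantee, up to any $\varepsilon>0$, with one strategy for all large $N$. That number is then $v(\mu)$.

**Main results.**

**Theorem 1 (Classification).** *Let $K\subset\mathbb R^n$.*

- SOLVED CASES: *In each of them, $K$ is a section of the approachable set of some game if and only if $K$ is compact, convex and semi-algebraic.*
- REMAINING CASES: *In each of them, $K$ is a section of the approachable set of some game if and only if $K$ is compact and convex. The game can be taken rational if and only if $K$ is effective.*

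**Corollary 2 (No Blackwell condition).** *In each remaining case the following hold.*

(a) *There is a rational game in which no algorithm decides whether a given rational point is approachable, and whose approachable set is not definable in any o-minimal structure.*

(b) *For every $n$, there is a single rational game such that every compact convex $K\subset[-1,1]^n$ equals $\{u:(u,c,c^2,0)\text{ is approachable}\}$ for some $c\in[0,1]$.*

**Theorem 3 (Incomplete information).** *Let $K\subset[-1,1]^n$ be effective. In (a) and (b), the games $\Gamma_u$, $u\in[-1,1]^n$, have fixed action sets and payoffs that are rational affine functions of $u$.*

(a) *There are games $\Gamma_u$ of type II such that $\Gamma_u^\pm$ has limit value $0$ at $\bar\mu$ if and only if $u\in K$.*

(b) *There are games $\Gamma_u$ of type I such that $\Gamma_u^\pm$ has a uniform value at $\bar\mu$ if and only if $u\in K$.*

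*In particular, both properties are undecidable for rational games. Moreover:*

(c) *There is a rational game $\Gamma$ of type II such that the limit value of $\Gamma^\pm$, as a function of the prior, is not definable in any o-minimal structure.*

**Outline of the paper.** Section 3 describes the approachable sets by fixed points. Section 4 shows that Big-Match games simulate linear systems. Section 5 proves Theorem 1 in the remaining cases, together with Corollary 2, and Section 6 proves Theorem 3. Section 7 contains examples. The solved cases of Theorem 1 are treated in the Appendix.

## 3 Approachable Sets Generate Themselves

We define below operators $\Phi_h$ and $\Psi$ on the subsets of $\mathcal G$. They are monotone. They preserve compact convex sets, because for each fixed $y$ their defining condition describes such a set. They commute with decreasing intersections of compact convex sets, as one sees by extracting convergent subsequences of witnesses.

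For any such operator $\Theta$, the set $\Theta^\infty=\bigcap_m\Theta^m(\mathcal G)$ is therefore a compact convex fixed point. It contains every $S\subset\mathcal G$ with $S\subset\Theta(S)$.

### 3.1 Weak approachability in games of type II

For $h\in(0,1/2]$, let $\Phi_h(S)$ be the set of $z\in\mathcal G$ such that, for every $y\in\Delta(\mathcal J)$, there are $x\in\Delta(\mathcal I)$ and $z'\in S$ with
$$z=h\,g(x,y)+(1-h)z',\qquad \|g(x,j^\star)-z\|\le2Rh\quad\forall j^\star\in\mathcal J^\star.\tag{3}$$
Let $W^-=\{z:\liminf_N\inf_\sigma D_N(\sigma,z)=0\}$.

**Proposition 4.** *In games of type II, $W=W^-=\bigcap_{k\ge2}\Phi_{1/k}^\infty$. This is the largest set $S$ such that $S\subset\Phi_h(S)$ for all $h$.*

**Proof.** Since $W\subset W^-\subset\mathcal G$, the two parts below suffice.

**Part a.** We show that $W^-\subset\Phi_h(W^-)$. Fix $z\in W^-$ and $y$. Take a large $N$ and a strategy $\sigma$ with $D_N(\sigma,z)\le\varepsilon$, and let $n=\lfloor hN\rfloor$. Let $x_t$ be the law of the action of player 1 at stage $t$ when player 2 plays $y$ i.i.d., and let $x$ be the average of $x_1,\dots,x_n$.

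If player 2 plays $y$ before some stage $t\le n$ and then quits with $j^\star$, the expected average payoff is within $2Rh$ of $g(x_t,j^\star)$. Averaging over $t$ gives $\|g(x,j^\star)-z\|\le2Rh+\varepsilon$.

Define $z'$ by $Nz=n\,g(x,y)+(N-n)z'$. Let $\sigma'$ privately simulate $n$ stages of $\sigma$ against $y$ and then continue as $\sigma$ does. Player 2 may follow $n$ stages of $y$ by any strategy, so $D_{N-n}(\sigma',z')\le\varepsilon/(1-h)$.

Now let $\varepsilon\to0$ and $N\to\infty$ along a sequence on which $(x,z')$ converges. As $D_N$ is 1-Lipschitz in $z$, the limit satisfies (3) with $z'\in W^-$.

**Part b.** Let $S=\Phi_h^\infty$ and $z_1\in S$. We show that $\limsup_N\inf_\sigma D_N(\sigma,z_1)\le2Rh$.

At stage $t$, with $n=N-t+1\ge1/h$ stages left, player 1 holds a point $z_t\in S$ and the error
$$E_t=\sum_{s<t}g(x_s,j_s)+nz_t-Nz_1.$$
Consider the compact convex set of pairs $(x,z^+)\in\Delta(\mathcal I)\times S$ such that $\|nz_t-(n-1)z^+\|\le R$ and $\|g(x,j^\star)-z_t\|\le2Rh$ for all $j^\star$.

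For each $y$, one such pair satisfies $g(x,y)+(n-1)z^+=nz_t$. Indeed, take $x$ and $z'$ from (3). Since $1/n\le h$, the point $z^+$ defined by this equation lies on the segment $[z_t,z']\subset S$. By the minimax theorem, some pair $(x_t,z_{t+1})$ in the set satisfies
$$\langle E_t,\ g(x_t,j)+(n-1)z_{t+1}-nz_t\rangle\le0\qquad\forall j\in\mathcal J.$$
Player 1 plays $x_t$. As long as player 2 does not quit, $\|E_{t+1}\|^2\le\|E_t\|^2+4R^2$, and hence $\|E_t\|\le2R\sqrt N$.

If player 2 quits at such a stage $t$, the total payoff differs from $Nz_1$ by $E_t+n(g(x_t,j^\star)-z_t)$. Otherwise the last stages, fewer than $1/h$ in number, add at most $2R/h$ to the error. Expected payoffs are unchanged when realized actions of player 1 are replaced by the $x_t$. Thus
$$D_N(\sigma,z_1)\le2R\big(N^{-1/2}+h+(hN)^{-1}\big).\qquad\blacksquare$$

### 3.2 Uniform approachability in games of type I

Put $\mathcal A(y)=g(\Delta(\mathcal I^\star),y)$ and $\mathcal B(y)=g(\Delta(\mathcal I),y)$. Define
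$$\Psi(S)=\big\{z\in\mathcal G:\ \forall y\in\Delta(\mathcal J),\ z\in\operatorname{conv}\big(\mathcal A(y)\cup(\mathcal B(y)\cap S)\big)\big\}.$$
The function $\delta(z)=\inf_\sigma\liminf_N D_N(\sigma,z)$ is 1-Lipschitz. Let $U^-$ be its zero set.

**Proposition 5.** *In games of type I, $U=U^-=\Psi^\infty$.*

**Proof.** Clearly $U\subset U^-\subset\mathcal G$.

**Part a.** We show that $U^-\subset\Psi(U^-)$. Fix $z\in U^-$, $y$ and $\varepsilon>0$. Take $\sigma$ with $D_N(\sigma,z)\le\varepsilon$ for infinitely many $N$. Let player 2 play $y$ i.i.d., and choose $t$ so that absorption occurs after stage $t$ with probability at most $\varepsilon$.

Let $p$ be the probability of absorption in the first $t$ stages. This event contributes $pa$ to each later expected stage payoff, for some $a\in\mathcal A(y)$. Every expected stage payoff after $t$ is then within $2R\varepsilon$ of the convex set $pa+(1-p)\mathcal B(y)$. Therefore
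$$\operatorname{dist}\big(z,\ pa+(1-p)\mathcal B(y)\big)\le(2R+1)\varepsilon.\tag{4}$$

If $p<1$, put $z'=(z-pa)/(1-p)$. Let $\sigma'$ privately draw a $t$-stage history of $\sigma$ against $y$, conditionally on non-absorption, and then continue as $\sigma$ does. If player 2 follows $t$ stages of $y$ by a strategy $\tau'$, the expected average payoff is
$$pa+(1-p)\gamma_{N-t}(\sigma',\tau')+O(t/N),$$
uniformly in $\tau'$. Hence $(1-p)\delta(z')\le\varepsilon$.

Let $\varepsilon\to0$ along a sequence on which $(p,a)$ converges. If $p\to1$, then (4) gives $z\in\mathcal A(y)$. Otherwise $z'$ converges to a point of $\mathcal B(y)\cap U^-$, as required.

**Part b.** Let $S=\Psi^\infty$, $z_1\in S$ and $\varepsilon\in(0,1)$. We construct a strategy that approaches $z_1$ up to $3\varepsilon$ in every coordinate.

*Plans.* For $\mathbf x\in\Delta(\mathbf I)$, let $p$ be the weight of $\mathcal I^\star$. Split $g(\mathbf x,j)=g^\star(\mathbf x,j)+g^\circ(\mathbf x,j)$ into the contributions of quitting and non-quitting actions. A *plan* at $z\in S$ is a pair $(\mathbf x,w)$ with $w\in(1-p)S$ and $\|z-w\|\le Rp$. The plans at $z$ form a compact convex set. The errors of a plan are
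$$e^\star(j)=g^\star(\mathbf x,j)-(z-w),\qquad e^\circ(j)=g^\circ(\mathbf x,j)-w.$$
They satisfy $\|e^\star(j)\|\le2Rp$ and $\|e^\circ(j)\|\le2R$. Since $z\in\Psi(S)$, for each $y$ some plan has $e^\star(y)=e^\circ(y)=0$.

*The strategy.* Set $\beta=\varepsilon/(2R+1)^2$, $C=\log(4d)/\beta$, $\eta=\varepsilon/C$ and $m_1=1$. At stage $t$, player 1 selects a plan $(\mathbf x_t,w_t)$ at $z_t$, by a rule given below. He plays each $i\in\mathcal I^\star$ with probability $\eta\,\mathbf x_t(i)$. With the remaining probability $1-\eta p_t$, he plays the normalized restriction of $\mathbf x_t$ to $\mathcal I$, or any non-quitting action if $p_t=1$. He then sets
$$m_{t+1}=m_t(1-\eta p_t),\qquad z_{t+1}=\frac{(1-\eta)z_t+\eta w_t}{1-\eta p_t}\in S.$$
It follows that
$$\eta\sum_t m_tp_t\le1,\qquad m_tz_t=z_1-\eta\sum_{s<t}m_s(z_s-w_s).\tag{5}$$

*The choice of plans.* Write $e_s^\star$ and $e_s^\circ$ for the errors against the action $j_s$ actually played. With $\lambda$ ranging over the $2d$ forms $z\mapsto\pm z_i$, let
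$$V_t=\sum_\lambda\exp\Big(\beta\sum_{s<t}m_s\big(\lambda(e^\star_s)-\varepsilon p_s\big)\Big)+\sum_\lambda\exp\Big(\beta\sum_{s<t}m_s\big(\lambda(e^\circ_s)-\varepsilon\big)\Big).$$
We have $\exp(r)\le1+r+r^2$ for $|r|\le1$. The choice of $\beta$ then gives
$$\exp\big(\beta m_t(\lambda(e_t^\star)-\varepsilon p_t)\big)\le1+\beta m_t\lambda(e_t^\star),\qquad \exp\big(\beta m_t(\lambda(e_t^\circ)-\varepsilon)\big)\le1+\beta m_t\lambda(e_t^\circ).$$
So $V_{t+1}-V_t$ is at most a linear form in $(e_t^\star,e_t^\circ)$, whose coefficients are known before stage $t$. By the minimax theorem, some plan makes this form nonpositive for every $j_t$. Player 1 selects such a plan. Then $V_t\le4d$ for all $t$, and (5) yields
$$\Big\|\eta\sum_{s<t}m_se_s^\star\Big\|_\infty\le2\varepsilon,\qquad\Big\|\sum_{t\le N}m_te_t^\circ\Big\|_\infty\le\varepsilon N+C.\tag{6}$$

*The payoff.* Fix a sequence $(j_t)$, and let $\hat g_t$ be the expected payoff at stage $t$ given no earlier absorption. The unconditional expected payoff at stage $t$ is
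$$G_t=\eta\sum_{s<t}m_sg^\star(\mathbf x_s,j_s)+m_t\hat g_t.$$
By (5), $G_t-z_1=\eta\sum_{s<t}m_se_s^\star+m_t(\hat g_t-z_t)$. Both $\|\hat g_t-g^\circ(\mathbf x_t,j_t)\|$ and $\|z_t-w_t\|$ are at most $Rp_t$, so $\hat g_t-z_t$ is within $2Rp_t$ of $e_t^\circ$. By (5) and (6),
$$\Big\|\frac1N\sum_{t\le N}G_t-z_1\Big\|_\infty\le3\varepsilon+\frac{C+2R/\eta}{N}.$$

The mixed actions of player 1 depend only on the past actions of player 2. Hence, for any $\tau$, the vector $\gamma_N(\sigma,\tau)$ is an average of the vectors $\frac1N\sum_tG_t$. The average is taken over the law of $(j_t)$ obtained when player 1 always draws from the non-quitting part of his strategy. Thus $z_1\in U$. $\blacksquare$

## 4 Big-Match Games Simulate Linear Systems

### 4.1 An auxiliary tool: Diophantine equations

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [15]: every recursively enumerable subset of $\mathbb N^r$ is a coordinate projection of the set of zeros in $\mathbb N^m$ of some integer polynomial.

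**Lemma 6.** *Let $K\subset[-1,1]^n$ be effective, and let $\mathbb T$ be $\mathbb N$ or $\mathbb R_+$. There are a nonempty rational polytope $P\subset\mathbb R^\nu$, rational matrices $M_1,\dots,M_m$ and a map $\xi:\mathbb R^n\times\mathbb T^m\to\mathbb R^\nu$ such that:*

(i) *$u\mapsto\xi(u,0)$ is an injective rational affine map;*

(ii) *$\xi(u,t+e_j)=M_j\xi(u,t)$ if $\mathbb T=\mathbb N$, and $\partial\xi/\partial t_j=M_j\xi$ if $\mathbb T=\mathbb R_+$;*

(iii) *$u\in K$ if and only if $\xi(u,t)\in P$ for all $t\in\mathbb T^m$;*

(iv) *if $\mathbb T=\mathbb N$, the first coordinate of $\xi(u,t)$ is $2^{-|t|}$, and $\xi(u,t)\in P$ whenever $u\in[-1,1]^n$ and $|t|\le1$.*

**Proof.** Write $K=\{u:a\cdot u+b\ge0\ \ \forall(a,b)\in\mathcal H\}$, where $\mathcal H\subset\mathbb Z^{n+1}$ is recursively enumerable and closed under multiplication by positive integers. Writing integers as differences of natural numbers, we obtain an integer polynomial $Q$ and an integer linear map $k\mapsto(a(k),b(k))$ with
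$$\mathcal H=\{(a(k),b(k)):k\in\mathbb N^m,\ Q(k)=0\}.$$
Adding an unknown that is required to equal 2, we may assume that $Q(k)\ne0$ for $|k|\le1$. Put $\ell(u,s)=a(s)\cdot u+b(s)$. Fix an integer $L\ge1$ with $|\ell(u,s)|\le L|s|$ for all $u\in[-1,1]^n$ and $s\in\mathbb R^m$.

We first construct a function $F(u,t)$, affine in $u$, such that for $u\in[-1,1]^n$,
$$u\in K\iff F(u,t)\ge0\text{ for all }t.\tag{7}$$
Note that $|t|$ is a linear function of $t$ on the nonnegative orthant.

**Part a.** For $\mathbb T=\mathbb N$, take $F(u,t)=\ell(u,t)+L|t|Q(t)^2$. This is nonnegative when $Q(t)\ne0$, and it equals $\ell(u,t)$ otherwise. So (7) holds, and $F(u,t)\ge0$ for $|t|\le1$.

**Part b.** For $\mathbb T=\mathbb R_+$, we use two more variables and write $t=(r,r',s)$ with $s\in\mathbb R_+^m$. Let $D=\deg Q$ and $\tilde Q(r,s)=r^DQ(s/r)$, which is a polynomial. Put
$$E(t)=(1+\cos r)+(r+r'-4)^2+\sum_j\sin^2s_j+\tilde Q(r,s)^2.$$
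This function vanishes at $(\pi,4-\pi,\pi k)$ for every zero $k\in\mathbb N^m$ of $Q$. We claim that, for a large enough integer $c$,
$$c(1+|t|)^{2D}E(t)\le1\ \Longrightarrow\ |s-\pi k|\le1/L\text{ for some zero }k\in\mathbb N^m\text{ of }Q.\tag{8}$$

Indeed, let $\varepsilon=\sqrt{E(t)}\le c^{-1/2}(1+|t|)^{-D}$. The second term of $E$ gives $r\le5$. The first then gives $|r-\pi|\le\pi\varepsilon$. The third gives $|s_j-\pi k_j|\le\pi\varepsilon/2$ for some $k\in\mathbb N^m$. By the mean value theorem, with a constant $C$ depending only on $Q$,
$$\pi^D|Q(k)|=|\tilde Q(\pi,\pi k)|\le|\tilde Q(r,s)|+C(1+|t|)^D\varepsilon\le(C+1)c^{-1/2}.$$
For large $c$, the integer $Q(k)$ is therefore zero, and $|s-\pi k|\le m\pi\varepsilon/2\le1/L$. This proves (8).

Now set
$$F(u,t)=\ell(u,s)+1+L|t|\,c(1+|t|)^{2D}E(t).$$
Suppose that $u\in K$. If the hypothesis of (8) fails, the last term is at least $|\ell(u,s)|$. If it holds, then $\ell(u,s)\ge\pi\ell(u,k)-1\ge-1$. In both cases $F(u,t)\ge0$.

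Suppose that $u\notin K$. Since $\mathcal H$ is closed under positive multiples, $\ell(u,k)\le-1$ for some zero $k$ of $Q$. At $t=(\pi,4-\pi,\pi k)$ we get $F(u,t)\le1-\pi<0$. This proves (7). From now on $m$ denotes the total number of variables.

**Part c.** Let $f(t)$ be the vector of all monomials of degree at most $D'$, starting with the constant 1. The monomials are in the $t_j$ if $\mathbb T=\mathbb N$, and in the $t_j,\cos t_j,\sin t_j$ if $\mathbb T=\mathbb R_+$. Define
$$\xi(u,t)=\kappa^{-|t|}\,(1,u)\otimes f(t),$$
with $\kappa=2$ in the first case and $\kappa=e$ in the second. Unit shifts, respectively partial derivatives, act on $f$ by integer matrices, and $f(0)$ is an integer vector. This gives (i) and (ii).

For $D'$ large, $\kappa^{-|t|}F(u,t)=\varphi(\xi(u,t))$ for some rational linear form $\varphi$. Let $\xi_0$ and $\xi_i$ denote the coordinates equal to $\kappa^{-|t|}$ and $\kappa^{-|t|}u_i$. Let $\rho\ge1$ be an integer bound for $\|\xi(u,t)\|_\infty$ on $[-1,1]^n\times\mathbb T^m$. The polytope
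$$P=\{\xi:\ \|\xi\|_\infty\le\rho,\ \ \varphi(\xi)\ge0,\ \ |\xi_i|\le\xi_0\text{ for }1\le i\le n\}$$
contains 0. It satisfies (iii) by (7), and (iv) by Part a. $\blacksquare$

### 4.2 Games of type II simulate linear differential equations

Take a nonempty polytope $P$ and affine maps $M_j$, $j\in\mathcal J$, of its ambient space. Write $M_y=\sum_jy_jM_j$. Consider the game of type II in which player 1 chooses a vertex $\xi$ of $P$, player 2 has one quitting action $\star$, and
$$g(\xi,\star)=\xi,\qquad g(\xi,j)=\xi-M_j\xi\quad(j\in\mathcal J).\tag{9}$$
These formulas remain valid for a mixed action with barycenter $\xi$.

**Lemma 7.** *In the game (9), $W$ is the largest subset of $P$ that is forward invariant under $\dot\xi=M_y\xi$ for every $y\in\Delta(\mathcal J)$.*

**Proof.** Let $z\in W$. By Proposition 4, for all $y$ and $h$ there is $\xi\in P$ with $\|\xi-z\|\le2Rh$ such that $W$ contains
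$$z'=z+\frac h{1-h}(z-\xi+M_y\xi)=z+hM_yz+O(h^2).$$
The error term is uniform in $z$. Letting $h\to0$ shows that $z\in P$. Iterating, we see that $W$ contains Euler approximations converging to the trajectory from $z$. Since $W$ is closed, it is invariant.

Conversely, let $S\subset P$ be invariant, and let $\xi(\cdot)$ be the trajectory from $z\in S$ for a given $y$. Differentiating $e^{-r}\xi(r)$ gives
$$z=\int_0^re^{-t}\big(\xi(t)-M_y\xi(t)\big)\,dt+e^{-r}\xi(r).$$
The vectors $\xi(t)-M_y\xi(t)$ and $\xi(r)$ belong to $\mathcal G$, so $\|\xi(r)-z\|\le2R(1-e^{-r})$. Choose $r$ with $1-e^{-r}=h$. Then (3) holds with $z'=\xi(r)$ and any $x$ whose barycenter is $h^{-1}\int_0^re^{-t}\xi(t)\,dt$. Thus $S\subset\Phi_h(S)$ for all $h$, and $S\subset W$. $\blacksquare$

Apply this to Lemma 6 with $\mathbb T=\mathbb R_+$. In time $s$, the flow of $M_y$ sends $\xi(u,t)$ to $\xi(u,t+sy)$. We obtain a rational game of type II in which
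$$\xi(u,0)\in W\iff u\in K.\tag{10}$$

### 4.3 Games of type I simulate products of matrices

Proposition 5 involves all mixed actions of player 2. The next construction makes only her pure actions matter.

**Lemma 8.** *Let $\mathcal A_j,\mathcal B_j\subset\mathbb R^q$, $j\in\mathcal J$, be nonempty polytopes. There is a game of type I in $\mathbb R^q\times\mathbb R^{\mathcal J}$ with $U=S\times\{0\}$, where $S$ is the largest compact convex set such that*
$$S\subset\operatorname{conv}\big(\mathcal A_j\cup(\mathcal B_j\cap S)\big)\qquad\forall j\in\mathcal J.\tag{11}$$
*Moreover, $(z,0)\in W$ whenever $z\in\bigcap_j\operatorname{conv}(\mathcal A_j\cup\mathcal B_j)$. The game is rational if the polytopes are.*

**Proof.** Let $[-b,b]^q$, with $b$ an integer, contain all the polytopes. An action of player 1 is a triple $(l,a,w)$, where $l\in\mathcal J$ is a guess and $w$ is a vertex of $[-2b,2b]^q$. The point $a$ is a vertex of $\mathcal A_l$ for a quitting action, and of $\mathcal B_l$ for a non-quitting one. The payoff against $k\in\mathcal J$ is
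$$(a,0)\ \text{ if }k=l,\qquad(w,e_k-e_l)\ \text{ if }k\ne l.$$

We claim that if $y_j=\max_ly_l$, then
$$\mathcal A_j\times\{0\}\subset\mathcal A(y),\qquad\mathcal B_j\times\{0\}\subset\mathcal B(y).\tag{12}$$
This is clear for pure $y$. Otherwise fix $a_j\in\mathcal A_j$, choose arbitrary $a_l\in\mathcal A_l$ for $l\ne j$, and put
$$\bar w=a_j+\frac{\sum_{l\ne j}y_l^2(a_j-a_l)}{1-\sum_ly_l^2}.$$
Since $1-\sum_ly_l^2\ge2y_j\sum_{l\ne j}y_l\ge2\sum_{l\ne j}y_l^2$, we have $\|\bar w\|_\infty\le2b$. Let player 1 draw $l$ according to $y$, then $a$ with mean $a_l$ and $w$ with mean $\bar w$. His expected payoff against $y$ is
$$\Big(\sum_ly_l^2a_l+\big(1-\sum_ly_l^2\big)\bar w,\ 0\Big)=(a_j,0).$$
The argument for $\mathcal B_j$ is identical.

By (12) and Proposition 5, $S\times\{0\}\subset U$ for every compact convex $S$ satisfying (11). The assertion on $W$ follows from (12) and (1).

Conversely, consider the second block of the payoff. Its coordinates always sum to zero. Against the pure action $k$, its $k$-th coordinate is nonnegative, and vanishes only if the guess is $k$. Since $U=\Psi(U)$, every point of $U$ is a convex combination of payoffs in column $k$, for each $k$. Its second block is therefore zero, and these combinations use only the guess $k$. Hence $U=S\times\{0\}$, where $S$ satisfies (11). $\blacksquare$

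Now take the data of Lemma 6 with $\mathbb T=\mathbb N$, and let $\mathcal J=\{0,1,\dots,m\}$. In $\mathbb R^\nu\times\mathbb R^\nu\times\mathbb R$, with $\xi$ ranging over $P$, define
$$\mathcal A_0=\{(-\xi,2\xi,2)\},\qquad\mathcal B_0=\{(\xi,0,0)\},$$
$$\mathcal A_j=\{(2\xi,-M_j\xi,-1)\},\qquad\mathcal B_j=\{(0,\xi,1)\}\qquad(j\ge1).$$
Consider the identities
$$(\xi,0,0)=\tfrac12(2\xi,-M_j\xi,-1)+\tfrac12(0,M_j\xi,1),\qquad(0,\xi,1)=\tfrac12(-\xi,2\xi,2)+\tfrac12(\xi,0,0).\tag{13}$$
They are the only possible decompositions of their left-hand sides along $(\mathcal A_j,\mathcal B_j)$ and $(\mathcal A_0,\mathcal B_0)$ respectively. Indeed, the last coordinate fixes the weights, and the two other blocks then fix the points. So if $S$ satisfies (11) and contains $(\xi,0,0)$, then $\xi\in P$ and $(M_j\xi,0,0)\in S$ for every $j\ge1$.

Put $\zeta^u=(\xi(u,0),0,0)$. By Lemma 6(iii), $\zeta^u\in S$ implies $u\in K$.

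Conversely, for $u\in K$, let $S_u$ be the closed convex hull of the points $(\xi(u,k),0,0)$ and $(0,\xi(u,k),1)$, $k\in\mathbb N^m$. For each $j$, every one of these points either lies in $\mathcal B_j$ or decomposes by (13). Hence $S_u$ satisfies (11). Lemma 8 thus gives a rational game of type I in which
$$(\zeta^u,0)\in U\iff u\in K.\tag{14}$$

## 5 Classification in the Remaining Cases

**Lemma 9.** *Let $(S_m)$ be a decreasing sequence of compact subsets of $\mathbb R^n$, defined by a computable sequence of first-order formulas over the real field with rational coefficients. Then $\operatorname{conv}\bigcap_mS_m$ is effective.*

**Proof.** By Tarski's decision procedure [22], we can list the rational closed half-spaces that contain some $S_m$. Let $u$ lie outside the compact set $\operatorname{conv}\bigcap_mS_m$. Some rational closed half-space misses $u$ and contains $\bigcap_mS_m$ in its interior. By compactness it contains some $S_m$, so it appears in the list. $\blacksquare$

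**Proof of Theorem 1 for rational games.** By Propositions 4 and 5, a section of the approachable set is the intersection over $m\ge2$ of the sections of $\bigcap_{2\le k\le m}\Phi_{1/k}^m(\mathcal G)$, respectively of $\Psi^m(\mathcal G)$. These sets are compact and convex, and their defining formulas are computable. The section is therefore effective by Lemma 9.

Conversely, let $K$ be effective. After a rational rescaling, $K\subset[-1,1]^n$. By Lemma 6(i), an invertible rational affine change of the payoffs sends $\xi(u,0)$, respectively $(\zeta^u,0)$, to $(u,0)$ for all $u$. Then (10) and (14) exhibit $K$ as a section in both cases. $\blacksquare$

**Proof of Corollary 2.** (a) Let $H$ be a recursively enumerable, non-recursive set of positive integers. The set
$$K_H=\Big\{u\in[0,1]^2:\ u_2-\frac{2u_1}{k}+\frac1{k^2}\ge\frac1{k^2(k+1)^2}\quad\forall k\in H\Big\}$$
is effective. For $c\in[0,1]$, it contains $(c,c^2)$ if and only if $|c-1/k|\ge1/(k(k+1))$ for all $k\in H$. In particular,
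$$(1/k,1/k^2)\in K_H\iff k\notin H.$$
So membership of rational points is undecidable. Since $H$ and its complement are infinite, $\{c:(c,c^2)\in K_H\}$ has infinitely many connected components. Any rational game with section $K_H$ proves (a).

(b) Let $H_1,H_2,\dots$ be a computable enumeration of the rational closed half-spaces of $\mathbb R^n$. For a finite or infinite binary word $\omega$, put
$$c(\omega)=\sum_i2\omega_i3^{-i},\qquad K(\omega)=[-1,1]^n\cap\bigcap_{i:\,\omega_i=1}H_i.$$
Lemma 9 applies to the sets
$$S_m=\bigcup_{\omega\in\{0,1\}^m}\big\{(u,c,c^2):u\in K(\omega),\ c(\omega)\le c\le c(\omega)+3^{-m}\big\}.$$
Thus $K^*=\operatorname{conv}\bigcap_mS_m$ is effective, and it is a section in some rational game.

Let $\omega$ be infinite and $c=c(\omega)$. By strict convexity of the square, $(u,c,c^2)\in K^*$ if and only if $u\in K(\omega)$. Every compact convex subset of the cube is of the form $K(\omega)$. $\blacksquare$

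**Proof of Theorem 1 for real payoffs.** Sections are compact and convex by Propositions 4 and 5. Conversely, rescale a compact convex set $K$ into the cube, apply Corollary 2(b), and subtract $(0,c,c^2,0)$ from all payoffs. $\blacksquare$

## 6 Big-Match Games with Incomplete Information

We first relate the values of $\Gamma^\pm$ to the approachable sets of $\Gamma$.

**Lemma 10.**

(i) *In type II, $v(\bar\mu)=0$ if and only if $W\ne\emptyset$.*

(ii) *In type I, if $W\ne\emptyset$, then $\Gamma^\pm$ has a uniform value at $\bar\mu$ if and only if $U\neq\emptyset$.*

(iii) *In both types, $z\in W$ if and only if $v(\mu)\le\sum_i(\mu_{i,+}-\mu_{i,-})z_i$ for all $\mu$.*

**Proof.** Under $\bar\mu$, a best reply to $\sigma$ gives player 2 the payoff
$$\Omega_N(\sigma)=\frac1{2d}\sum_i\Big(\max_\tau\gamma_{N,i}(\sigma,\tau)-\min_\tau\gamma_{N,i}(\sigma,\tau)\Big)\ge0,$$
and $v_N(\bar\mu)=\min_\sigma\Omega_N(\sigma)$. For any $z$ and any fixed strategy $\tau_0$,
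$$\Omega_N(\sigma)\le D_N(\sigma,z),\qquad D_N\big(\sigma,\gamma_N(\sigma,\tau_0)\big)\le2d\,\Omega_N(\sigma).\tag{15}$$

(i) If $W\ne\emptyset$, then $v(\bar\mu)=0$ by (15), whatever the type of the game. If $v(\bar\mu)=0$, take optimal strategies $\sigma_N$. By (15), any limit point of $\gamma_N(\sigma_N,\tau_0)$ belongs to $W^-$, which equals $W$.

(ii) Here $v(\bar\mu)=0$, and player 2 guarantees 0 by ignoring her type. So the uniform value exists if and only if $\inf_\sigma\limsup_N\Omega_N(\sigma)=0$. By (15), this holds if $U\ne\emptyset$.

Conversely, suppose that $\limsup_N\Omega_N(\sigma)\le\varepsilon$. A limit point $z_\varepsilon$ of $\gamma_N(\sigma,\tau_0)$ then satisfies $\delta(z_\varepsilon)\le2d\varepsilon$. As $\varepsilon\to0$, any limit point of $z_\varepsilon$ belongs to $U^-$, which equals $U$.

(iii) For a type $k=(i,\pm)$, put $f_k(\sigma)=\max_\tau\big[\pm(\gamma_{N,i}(\sigma,\tau)-z_i)\big]$. This is a convex continuous function of the mixed strategy $\sigma$. By the minimax theorem,
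$$\min_\sigma\max_kf_k(\sigma)=\max_\mu\Big[v_N(\mu)-\sum_i(\mu_{i,+}-\mu_{i,-})z_i\Big].$$
The left-hand side is $\min_\sigma\max_\tau\|\gamma_N(\sigma,\tau)-z\|_\infty$. Now let $N\to\infty$. $\blacksquare$

**Proof of Theorem 3.** For (a) and (b), we give player 2 one more action, which resets the linear system to its initial point.

(a) Start from the game that gave (10), and call its approachable set $W_0$. Add a non-quitting column of the form (9), with $M_0\xi=\xi(u,0)-\xi$. This defines $\Gamma_u$.

If $W\ne\emptyset$ in $\Gamma_u$, then $W$ is closed and invariant under the flow of $M_0$, so it contains $\xi(u,0)$. It then contains all the points $\xi(u,t)$, and $u\in K$.

Conversely, let $u\in K$, so that $\xi(u,0)\in W_0$. Let $y$ be supported on the old columns and $\eta\in[0,1]$. In time $s$, the flow of $(1-\eta)M_y+\eta M_0$ sends $z\in W_0$ to
$$e^{-\eta s}e^{(1-\eta)sM_y}z+\int_0^s\eta e^{-\eta r}e^{(1-\eta)rM_y}\xi(u,0)\,dr.$$
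This is an average of points of the compact convex set $W_0$. By Lemma 7, $W_0\subset W$. Lemma 10(i) concludes.

(b) Let $\rho$ be as in the proof of Lemma 6, and let $\zeta_0$ denote the first coordinate of $\zeta\in\mathbb R^{2\nu+1}$. To the polytopes that gave (14), add the pair
$$\mathcal A_{m+1}=\{\zeta:\zeta_0=-\rho-1,\ \|\zeta\|_\infty\le\rho+2\rho(2\rho+4)\},\qquad\mathcal B_{m+1}=\{\zeta^u\}.$$
Let $\Gamma_u$ be the game of Lemma 8, with one bound $b$ for all $u\in[-1,1]^n$. Its payoffs are affine in $u$. By Lemma 6(iv) and (13), $\zeta^u\in\operatorname{conv}(\mathcal A_j\cup\mathcal B_j)$ for every $j$. Hence $W\ne\emptyset$ for all $u$. By Lemma 10(ii), it remains to show that $U\ne\emptyset$ exactly when $u\in K$.

Let $S\ne\emptyset$ satisfy (11). The condition for $j=0$ gives $\zeta_0\ge-\rho$ on $S$, so $S$ does not meet $\mathcal A_{m+1}$. The condition for $j=m+1$ then forces $\zeta^u\in S$. As in Section 4.3, $u\in K$.

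Conversely, let $u\in K$. We have $\zeta^u_0=1$. Every other point $\zeta$ in the generating family of $S_u$ has $0\le\zeta_0\le1/2$ and $\|\zeta\|_\infty\le\rho$. For $\theta=(\rho+2)/(1-\zeta_0)\in[1,2\rho+4]$, the point $\zeta^u+\theta(\zeta-\zeta^u)$ lies in $\mathcal A_{m+1}$. So $S_u$ also satisfies (11) for $j=m+1$, and $U\ne\emptyset$.

Undecidability in (a) and (b) follows by taking $K=K_H$.

(c) By Lemma 10(iii), $W$ is definable from $v$. Use the game of Corollary 2(a), or that of Example 12 below. $\blacksquare$

## 7 Examples

**Example 11.** The following games of type II, with $p\geq0$, are studied in [10, Appendix A].

| | $L^\star$ | $R$ |
|---|---|---|
| $T$ | $1$ | $p$ |
| $B$ | $0$ | $-1$ |

They have the form (9), with $P=[0,1]$ and $M\xi=1-p\xi$. By Lemma 7, $W=[0,1]$ if $p\ge1$, and $W=\emptyset$ if $p<1$. The target $\{0\}$ was treated in [10] for $p\ge1$ and for $p=0$.

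Against any $\tau$, always playing $T$ yields a nonnegative payoff and always playing $B$ a nonpositive one. A suitable initial lottery between these two strategies yields exactly 0. Player 2 therefore cannot keep the expected payoff away from 0. For $p<1$, the target $\{0\}$ is thus neither weakly approachable nor weakly excludable. This answers negatively the question of weak determinacy in type II, as it is posed in the arXiv version of [10]. $\Diamond$

**Example 12.** Non-definability already occurs in dimension five, with two columns. Identify $\mathbb R^5$ with the span of the functions $1,t,t^2,\cos t,\sin t$. Let $MF=F'-F$, and let $P$ consist of the functions $F$ with coefficients in $[-1,1]$ and $F(0)\ge0$. Consider the game (9).

In time $s$, the flow of $M$ sends $F$ to $e^{-s}F(\cdot+s)$, and all its forward orbits are bounded. By Lemma 7, the cone generated by $W$ is the cone of functions in this span that are nonnegative on $\mathbb R_+$.

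For $a\ge0$, the function $(t-a)^2+1-\cos t$ lies on the boundary of this cone if and only if it vanishes somewhere on $\mathbb R_+$. This happens exactly when $a\in2\pi\mathbb N$. So $W$ is not definable in any o-minimal structure. By Lemma 10(iii), neither is the limit value of $\Gamma^\pm$, a game with ten types in which the informed player has two actions. $\Diamond$

## 8 Conclusion

Two of the four approachability problems in Big-Match games are semi-algebraic. The other two produce every compact convex set, so that infinite descriptions such as Propositions 4 and 5 cannot be replaced by a condition of Blackwell's kind. The same obstruction applies to every class that contains these games, including absorbing games and general stochastic games.

Our results concern exact approachability in expectation, and they do not rule out computing values up to a prescribed error. The games used for undecidability have many payoff coordinates. We do not know the smallest dimension, or the smallest number of types, for which Big-Match games exhibit these phenomena. We also leave open whether weak approachability is decidable when player 2 has a single non-quitting action.

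## Appendix A. On the classification in the solved cases

The sets (1) and (2) are intersections of compact convex sets, and they are semi-algebraic by quantifier elimination. The same is then true of their sections.

Conversely, let $K$ be compact, convex and semi-algebraic. After rescaling, $K\subset[-1,1]^n$. The set
$$Y=\{\theta=(a,b):a\cdot u+b>0\ \ \forall u\in K\}$$
is an open semi-algebraic cone, and $K=\{u:a\cdot u+b\ge0\ \ \forall(a,b)\in Y\}$. By the finiteness theorem [6, Theorem 2.7.2], every open semi-algebraic set is a finite union of sets defined by finitely many strict polynomial inequalities. So we can write $Y=\bigcup_r\{\theta:q_{r,i}(\theta)>0\ \ \forall i\}$.

A point $u\in[-1,1]^n$ belongs to $K$ if and only if, for every $\theta\in[-1,1]^{n+1}$, there are numbers $w_{r,i}\in[0,n+1]$ with
$$a\cdot u+b+\sum_iw_{r,i}\ge0\quad\forall r,\qquad w_{r,i}\,q_{r,i}(\theta)\le0\quad\forall r,i.\tag{16}$$
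Indeed, if $\theta\in Y$, then for some $r$ all the $w_{r,i}$ must vanish, and (16) is solvable exactly when $a\cdot u+b\ge0$. If $\theta\notin Y$, then each $r$ has an index $i$ with $q_{r,i}(\theta)\le0$. We solve (16) by setting that $w_{r,i}$ equal to $n+1$ and the others to zero.

Introduce a variable $w_{r,i,\alpha}$ for each product $w_{r,i}\theta^\alpha$ up to the degree of $q_{r,i}$, subject to the equations $w_{r,i,\alpha+e_j}=\theta_jw_{r,i,\alpha}$. Add a nonnegative slack variable to each inequality. All these variables are bounded. Then (16) becomes a system $\Lambda(\xi,\theta)=0$, where $\xi=(u,\dots)$ ranges over a box and $\Lambda$ is affine in each of its two arguments.

Let player 1 choose a vertex $\xi$ of this box and player 2 a vertex $\theta$ of $[-1,1]^{n+1}$, with payoff $(u,\Lambda(\xi,\theta))$. By (1), this classical game has section $K$.

Adding a quitting copy of any row leaves (1) unchanged, which gives a game of type I. Adding instead a quitting column with payoff $(u,0)$ gives a game of type II, in which the set (2) has section $K$. $\blacksquare$
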